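\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof that the number of $F$-matchings in almost every tree is a zero residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alon, Haber and Krivelevich proved that for a fixed tree $F$ with at
least one edge and a fixed modulus $m$, the number of $F$-matchings in
a random labeled tree is divisible by $m$ with probability
exponentially close to one. They proved the same for induced
$F$-matchings, where $F$ may also be a single vertex. We give a short,
self-contained proof of both theorems. Its main step is a sequence of
trees in which each new leaf raises the number of $F$-matchings,
induced or not, by exactly one.
\end{abstract}

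\section{Introduction}
Which integers count the independent sets of a tree? This question of
Linek \cite{Linek} has proved difficult; see \cite{CHP} for recent
progress. Wagner \cite{Wagner} discovered that a typical tree gives a
rather special integer: for any fixed $m$, the number of independent
sets of almost every tree is a multiple of $m$. Alon, Haber and
Krivelevich \cite{AHK} explained this by a local obstruction and
established it for a much wider family of counting parameters, which
we now recall.

An \emph{$F$-matching} in a graph $G$ is a collection, possibly empty,
of vertex disjoint subgraphs of $G$ isomorphic to a given connected
graph $F$. It is \emph{induced} if every edge of $G$ between two
covered vertices belongs to one of these subgraphs. We write $s(F,G)$
for the number of $F$-matchings and $s'(F,G)$ for the number of induced
ones. Thus $s(K_2,G)$ counts matchings and $s'(K_1,G)$ counts
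independent sets. As $F$ is connected, both parameters are
multiplicative over the components of $G$. We write $|F|$ for the
number of vertices of $F$, and $\mathcal{T}_n$ for a uniformly chosen
member of the $n^{n-2}$ trees on $[n]=\{1,\dots,n\}$.

The two theorems of \cite{AHK} are as follows.

\begin{theorem}\label{thm:general}
For every tree $F$ with at least one edge and every integer $m\ge1$
there is $c>0$ such that, for all sufficiently large $n$,
\[ \Pr[\,m \text{ divides } s(F,\mathcal{T}_n)\,]\ge 1-e^{-cn}. \]
\end{theorem}

\begin{theorem}\label{thm:induced}
For every tree $F$ and every integer $m\ge1$ there is $c'>0$ such that,
for all sufficiently large $n$,
\[ \Pr[\,m \text{ divides } s'(F,\mathcal{T}_n)\,]\ge 1-e^{-c'n}. \]
\end{theorem}

The requirement that $n$ be large is implicit in \cite{AHK}. It is
necessary, since both counts equal $1$ when $n<|F|$.

We keep the plan of \cite{AHK}: find one tree $Y$ whose count is
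divisible by $m$, assemble copies of $Y$ into a branch that forces
divisibility, and show that a random tree has this branch. The middle
step (Lemmas \ref{lem:null} and \ref{lem:null'}) is theirs, up to
cosmetic changes. We replace the other two.

Most of the work in \cite{AHK} goes into finding $Y$. There, copies of
$F$ are strung into a long chain, the positions at which an embedding
of $F$ can start are analyzed, and a linear recurrence of order
depending on $F$ is derived and shown to vanish somewhere modulo $m$.
A second chain and a second recurrence handle the induced case. We
instead glue $m$ copies of $F$ at a single vertex. This gives $m$ trees
whose counts are \emph{consecutive integers}, and the same trees serve
for both theorems. Only the case of independent sets is left over, and
there a path will do. For the last step, Joyal's bijection and Azuma's
inequality are replaced by the fact that a sequence of independent
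letters is unlikely to avoid a fixed word. The encoding behind this is
a standard tool for Galton--Watson trees (see \cite{Janson,CD}), and the
idea of exploiting a branch present in almost all trees goes back to
Schwenk \cite{Schwenk}.

The closest later work is by Law, who showed that every residue modulo
$m$ is attained on trees by the number of independent sets
\cite{Law10}, and by the numbers of $F$-matchings and of induced
$F$-matchings \cite{Law12}. Our Proposition \ref{prop:Y} also yields the
latter result. We claim no novelty for that conclusion and, having seen
only the opening of \cite{Law12}, cannot exclude some overlap between
the constructions. No lemma or theorem of these papers, or of
\cite{AHK}, is assumed below.

Section \ref{sec:general} contains the proof of Theorem
\ref{thm:general}, and Section \ref{sec:induced} supplies the two
additions needed for Theorem \ref{thm:induced}. We close with remarks on
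growing $F$ and on planar graphs.

\section{The non-induced case}\label{sec:general}
Let $R$ be a rooted tree. Following \cite{AHK}, we say that a tree $T$
\emph{has an $R$-leaf} if, for some edge $\{u,v\}$, the component of $v$
left by deleting this edge is isomorphic to $R$ when rooted at $v$.
Theorem \ref{thm:general} follows by applying Lemma \ref{lem:leaf} to the
tree $R=Z$ of Lemma \ref{lem:null}.

\begin{lemma}\label{lem:leaf}
For every rooted tree $R$ there is $c>0$ such that, for all sufficiently
large $n$, the probability that $\mathcal{T}_n$ has no $R$-leaf is at
most $e^{-cn}$.
\end{lemma}

\begin{proof}
Given a rooted tree in which the children of each vertex are ordered,
visit the vertices in depth-first order and record how many children
each one has. Call the resulting sequence the \emph{word} of the tree.
Reading the word from the letter of a vertex $v$, and stopping as soon
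as all children announced since then have been read, we recover the
ordered subtree formed by $v$ and its descendants. In particular, the
word determines the ordered tree.

Order $R$ arbitrarily, let $r=(r_1,\dots,r_k)$ be its word, and let
$n>k$. Give $\mathcal{T}_n$ a uniformly random root, order siblings by
their labels, and let $w$ be the resulting word. If $r$ occurs in $w$ as
a block of consecutive letters, then the vertex at which the block
starts forms a copy of $R$ with its descendants. This vertex is not the
root, as $n>k$, so $\mathcal{T}_n$ has an $R$-leaf.

An ordered tree with word $d=(d_1,\dots,d_n)$ has $n!/\prod_i d_i!$
labelings in which siblings increase, and the $n^{n-1}$ rooted trees on
$[n]$ are equally likely. Let $\xi=(\xi_1,\dots,\xi_n)$ consist of
independent Poisson variables of mean one. Since
$n!\le e\,n^{n+1}e^{-n}$, every sequence $d$ of $n$ nonnegative integers
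satisfies
\[
\Pr[w=d]\le\frac{n!}{n^{n-1}\prod_i d_i!}
\le en^2\prod_{i=1}^n\frac{e^{-1}}{d_i!}=en^2\Pr[\xi=d].
\]
Sum this over all $d$ in which $r$ does not occur. The sequence $\xi$
contains $\lfloor n/k\rfloor$ disjoint blocks of length $k$, and each of
them independently equals $r$ with probability
$p=e^{-k}/\prod_i r_i!>0$. Hence
\begin{equation}\label{eq:bound}
\Pr[\mathcal{T}_n\text{ has no $R$-leaf}]\le en^2(1-p)^{\lfloor n/k\rfloor},
\end{equation}
and we may take $c=p/(2k)$.
\end{proof}

Next comes the branch that forces divisibility, called a
\emph{nullifying tree} in \cite{AHK}.

\begin{lemma}\label{lem:null}
For every tree $F$ with at least one edge and every $m\ge1$ there is a
rooted tree $Z$ such that $m$ divides $s(F,T)$ whenever the tree $T$ has
a $Z$-leaf.
\end{lemma}

\begin{proof}
Proposition \ref{prop:Y} below provides a tree $Y$ with
$m\mid s(F,Y)$. Form $Z$ from $|F|$ disjoint copies of $Y$ and a root
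$v$, joined to each copy by one edge.

Suppose that $T$ has a $Z$-leaf, and identify it with $Z$. Group the
$F$-matchings of $T$ by the copy $C$ of $F$ that covers $v$, with one
more group for those that do not cover $v$. The size of a group is
$s(F,T-D)$, where $D=V(C)$ or $D=\{v\}$, respectively. The set $D$
consists of $v$ and fewer than $|F|$ other vertices, so it misses one of
the copies of $Y$. That copy is a component of $T-D$. Hence the size of
every group is divisible by $s(F,Y)$, and so by $m$.
\end{proof}

It remains to find $Y$. We treat $s$ and $s'$ together.

\begin{proposition}\label{prop:Y}
For every tree $F$ with at least one edge and every $m\ge1$ there is a
tree $Y$ on at most $m|F|$ vertices such that $s(F,Y)=s'(F,Y)$ and this
number is divisible by $m$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be the ends of a longest path in $F$. Take $m$ copies
$F_1,\dots,F_m$ of $F$ and identify all the copies of $y$ into one
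vertex, still called $y$. Let $x_j$ be the copy of the leaf $x$ in
$F_j$. Delete $x_1,\dots,x_m$ to get a tree $Y_0$, and then put them
back one at a time, calling the tree $Y_j$ once $x_1,\dots,x_j$ have
been restored.

Every component of $Y_j-y$ has fewer than $|F|$ vertices, so every copy
of $F$ in $Y_j$ contains $y$. An $F$-matching in $Y_j$ is therefore
either empty or a single copy of $F$. It is also induced, because a
connected subgraph of a tree is induced. Thus
\[ s(F,Y_j)=s'(F,Y_j)=1+\#\{\text{copies of $F$ in $Y_j$}\}. \]

The copies of $F$ in $Y_j$ that are not in $Y_{j-1}$ are those
containing $x_j$. The distance from $x_j$ to $y$ already equals the
diameter of $F$, and every vertex outside $F_j$ is farther still. Hence
such a copy lies inside $F_j$, so it is $F_j$ itself. It follows that
\[ s(F,Y_j)=s(F,Y_{j-1})+1 \qquad (1\le j\le m). \]
So $s(F,Y_1),\dots,s(F,Y_m)$ are $m$ consecutive integers, and one of
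them is divisible by $m$.
\end{proof}

\section{The induced case}\label{sec:induced}
Theorem \ref{thm:induced} follows from Lemma \ref{lem:leaf} and the next
lemma. A copy of $F$ now excludes its neighbors as well as its own
vertices, so most copies of $Y$ are moved one step away from the root.

\begin{lemma}\label{lem:null'}
For every tree $F$ and every $m\ge1$ there is a rooted tree $Z'$ such
that $m$ divides $s'(F,T)$ whenever the tree $T$ has a $Z'$-leaf.
\end{lemma}

\begin{proof}
Take a tree $Y$ with $m\mid s'(F,Y)$, from Proposition \ref{prop:Y} if
$F$ has an edge and from Proposition \ref{prop:path} below otherwise.
Form $Z'$ from $|F|+1$ disjoint copies of $Y$ and a root $v$. Join $v$
to one copy by an edge, and to each of the others by a path of length
two through a new middle vertex.

Suppose that $T$ has a $Z'$-leaf, and group its induced $F$-matchings as
before. Those not covering $v$ number $s'(F,T-v)$, and the first copy of
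$Y$ is a component of $T-v$. Those covering $v$ by a given copy $C$ of
$F$ number $s'(F,T-D)$, where $D$ consists of the vertices of $C$ and
their neighbors. As $C$ has fewer than $|F|$ vertices besides $v$, it
misses one of the other $|F|$ copies of $Y$ together with its middle
vertex. The set $D$ then contains this middle vertex but no vertex of
the copy, so the copy is a component of $T-D$. Again the size of every
group is divisible by $m$.
\end{proof}

The one remaining case is a classical property of the Fibonacci
numbers, which count independent sets in paths \cite{PT}.

\begin{proposition}\label{prop:path}
For every $m\ge1$ there is a path $Y$ such that $m$ divides $s'(K_1,Y)$.
\end{proposition}

\begin{proof}
Put $a_{-2}=0$, $a_{-1}=1$ and $a_j=a_{j-1}+a_{j-2}$ for $j\ge0$.
Conditioning on an end vertex shows that the path on $j$ vertices has
$a_j$ independent sets. The map $(a,b)\mapsto(b,a+b)$ permutes the
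finite set $\mathbb{Z}_m^2$, so the pair $(a_j,a_{j+1})$ returns to
$(0,1)$ modulo $m$ for infinitely many $j$.
\end{proof}

\section{Concluding discussion}
Alon, Haber and Krivelevich asked how fast $F$ may grow with $n$. Since
our trees are small, the proof gives an explicit range. If $F$ has an
edge, then $Z$ and $Z'$ have at most $(|F|+1)(m|F|+1)\le 3m|F|^2$
vertices. In \eqref{eq:bound} we have $p\ge e^{-k}/k!\ge(ek)^{-k}$,
which is at least $n^{-1/2}$ when $k\le\log n/(2\log\log n)$ and $n$ is
large. Thus $m$ divides both $s(F,\mathcal{T}_n)$ and
$s'(F,\mathcal{T}_n)$ with probability tending to one whenever
\[ m|F|^2\le\frac{\log n}{6\log\log n}. \]
We do not know the optimal range.

The construction of $Y$ also makes little use of the assumption that
$F$ is a tree. For any connected $F$ with an edge, choose $x$ and $y$ at
maximum distance. Then $F-x$ is connected, all copies of $F$ in $Y_j$
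still contain $y$, and restoring $x_j$ still creates just the one copy
$F_j$, which is induced. So $s(F,Y_j)$ and $s'(F,Y_j)$, although they
may now differ, both increase by one at each step. The proofs of Lemmas
\ref{lem:null} and \ref{lem:null'} then apply to any graph in which $Z$
or $Z'$ hangs from its root by a bridge, and these two graphs are planar
if $F$ is. McDiarmid, Steger and Welsh \cite{MSW} showed that any fixed
connected rooted planar graph hangs in this way from a uniformly random
planar graph on $[n]$ with probability $1-e^{-\Omega(n)}$. Hence the
planar versions of Theorems \ref{thm:general} and \ref{thm:induced},
noted in \cite{AHK} for trees $F$, hold for every connected planar $F$
with at least one edge.

\end{document}
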